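\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{corollary}{section}
\numberwithin{remark}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title{Strong solutions to the Navier-Stokes system around a moving rigid body:
the critical case and a sharp condition on the initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
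Consider the Navier-Stokes initial value problem outside a 3D rigid body whose motion is prescribed and time-dependent.
Hansel and Rhandi constructed a mild $L^q$-solution for $3\le q<\infty$.
Asami and Hishida obtained a strong solution, for a short time, when $q>3$ and $(1+|x|)u_0\in L^q$.
We extend their theorem to $q=3$, to motions of class $C^1$ and to the whole interval of existence.
We then replace the weight by a sharp condition:
the solution is strong with $\|\partial_tu(t)\|_q=O(1/t)$ for every rigid motion if and only if
the angular derivatives of $u_0$ belong to the Besov space $B^{-2}_{q,\infty}$.
For rotation about a fixed axis with $\omega(0)\ne0$, the condition on the corresponding angular derivative alone is necessary and sufficient.
Beyond the exponent $-2$ the nonlinear term can destroy differentiability at every positive time,
even though the linearized flow is a strong solution.
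\end{abstract}

\section{Introduction}

A rigid body moves in a prescribed way through a viscous incompressible fluid that fills the rest of $\R^3$.
In coordinates fixed to the body the fluid occupies an exterior domain $D$, which we take to be of class $C^{1,1}$.
The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{ns}
\begin{split}
&\partial_tu+u\cdot\nabla u=\Delta u+(\eta+\omega\times x)\cdot\nabla u-\omega\times u-\nabla p,\qquad \dv u=0,\\
&u|_{\partial D}=\eta+\omega\times x,\qquad \lim_{|x|\to\infty}u=0,\qquad u(\cdot,0)=u_0.
\end{split}
\end{equation}
Here $\eta(t)$ and $\omega(t)$ are the translational and angular velocities of the body.
We assume throughout that, for some $\gamma\in[0,1)$,
\begin{equation}\label{motion}
\eta,\omega\in C^1((0,\infty);\R^3),\qquad |\eta'(t)|+|\omega'(t)|=O(t^{-\gamma})\quad\mbox{as $t\to0$}.
\end{equation}
In particular, $\eta$ and $\omega$ are H\"older continuous up to $t=0$.

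The operator $(\omega\times x)\cdot\nabla$ has an unbounded coefficient.
Already for constant $\omega\neq0$ the linearized problem generates a semigroup that is not analytic \cite{FN07,Hi99},
so that differentiability in time is a real issue.
For constant $\omega$, mild solutions are due to Hishida \cite{Hi99} in $L^2$ and to Geissert, Heck and Hieber \cite{GHH06} in $L^q$.
Galdi and Silvestre \cite{GS05} obtained strong $L^2$-solutions for $u_0\in W^{2,2}$ with $(\omega\times x)\cdot\nabla u_0\in L^2$.
For the linear problem, \cite{Hi99} contains a sufficient condition of negative order, namely
$(\omega\times x)\cdot\nabla u_0\in W^{-1,2}$ together with a little smoothness of $u_0$.
Strong solutions in another sense, in which the time derivative far from the body is taken in the inertial frame,
are found in \cite{CT06,DGH09}.

For time-dependent motions of class $C^1$, Hansel and Rhandi \cite{HR14} constructed the evolution operator $T(t,s)$
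of the linearized problem and a local mild $L^q$-solution for every $q\in[3,\infty)$.
The large time behavior of $T(t,s)$ was analyzed by Hishida \cite{Hi18,Hi20}.
The work closest to ours is that of Asami and Hishida \cite{AH}.
Their Theorem 2.5 gives, for a short time, a solution of class $C^1$ with values in $L^q$ such that
\begin{equation}\label{rate}
\|\partial_tu(t)\|_q+\|\nabla^2u(t)\|_q=O(1/t)\qquad\mbox{as $t\to0$}.
\end{equation}
It assumes that $q>3$, that $\rho u_0\in L^q(D)$ with $\rho(x)=1+|x|$, and that $\eta'$ and $\omega'$ satisfy a H\"older condition.
The case $q=3$ is regarded there as unlikely to hold; for constant $\eta,\omega$ a strong $L^3$-solution
is available, but without \eqref{rate}, see \cite[Remark 2.12]{AH}.
Whether the solution of \cite{HR14} is always strong is left open as well.
More recently Asami \cite{As} proved weighted estimates of $T(t,s)$ globally in time,
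and pointed out that a global strong solution near a time-periodic flow remained out of reach.

The purpose of this paper is to determine when a mild solution is strong.
For every $q\in[3,\infty)$, and under \eqref{motion} alone, we prove the following.
\begin{itemize}
\item If $\rho u_0\in L^q$, the mild solution is strong and satisfies \eqref{rate}, on every interval on which it exists.
So is the difference of two mild solutions whose initial values differ by such a field.
\item The same conclusion holds for every rigid motion if and only if
$(\xi\times x)\cdot\nabla u_0\in B^{-2}_{q,\infty}$ for all $\xi\in\R^3$.
If $\omega(t)$ stays in $\R\,\omega(0)$, as in the autonomous case,
the condition for $\xi=\omega(0)$ is necessary and sufficient for that single motion.
\item Neither the exponent $-2$ nor the weight $\rho$ can be relaxed.
In particular, there are mild solutions that are not differentiable at any positive time.
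\end{itemize}
One may hope that, for each single motion, the Navier-Stokes flow is strong with \eqref{rate} exactly when the linearized flow is.
We show that this is true if and only if $\omega(t)\in\R\,\omega(0)$ near $t=0$.
For a single motion of any other kind our condition is only sufficient.

The proof has three ingredients.
First, we use spatial regularity of the nonlinear term in place of H\"older continuity in time.
This is a classical device for analytic semigroups \cite[Chapter 4]{Lu}.
Combined with an estimate of \cite{AH}, it avoids the weight $\rho^2$ that excluded $q=3$.
Second, by localizing the vorticity we reduce the behavior at infinity to an integral equation on $\R^3$.
The third and main ingredient is an endpoint estimate for the angular derivative of the Duhamel term (Proposition \ref{key}).
A direct estimate leads to the divergent integral $\int_0ds/s$.
We remove the divergence by splitting the time integral at a point that depends on the distance from the axis
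and on the local size of the solution.
The norm with the supremum in time taken inside follows an idea of Calder\'on \cite{Ca},
and trading angular derivatives for decay is familiar from Klainerman \cite{Kl}.
Our main counterexample uses the transfer from high to low frequencies exploited by Bourgain and Pavlovi\'c \cite{BP}.

Section \ref{sec-res} states the results and section \ref{sec-aux} collects some tools.
The regularity of general mild solutions is studied in section \ref{sec-mild}, and weighted data in section \ref{sec-wei}.
Sections \ref{sec-whole} and \ref{sec-ang} contain the reduction to $\R^3$ and the endpoint estimate.
The criterion is proved in section \ref{sec-strong}, and the counterexamples are constructed in section \ref{sec-ex}.

\section{Main results}\label{sec-res}

We first fix notation.
Let $B_R$ be the open ball of radius $R$ about the origin, and assume $\R^3\setminus D\subset B_1$.
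The norm of $L^q(D)$ or $L^q(\R^3)$ is written $\|\cdot\|_q$.
The space $L^q_\sigma(D)$ is the closure in $L^q(D)$ of the set $C^\infty_{0,\sigma}(D)$ of solenoidal test fields,
and $P$ is the Helmholtz projection onto it.
Elements of $L^q_\sigma(D)$ are extended by zero to $\R^3$ when convenient.
For $\alpha\in\R$ we put $L^q_\alpha=\{f;\ \rho^\alpha f\in L^q(D)\}$ and $L^q_{\alpha,\sigma}=L^q_\alpha\cap L^q_\sigma(D)$.
The Bessel potential spaces are $H^{k+\theta}_q=[W^{k,q}(D),W^{k+1,q}(D)]_\theta$.
For $\sigma>0$, the Besov space $B^{-\sigma}_{q,\infty}$ consists of the tempered distributions $f$ on $\R^3$ with
\[
\sup_{0<t\le1}t^{\sigma/2}\|e^{t\Delta}f\|_q<\infty .
\]

The Stokes operator $A=-P\Delta$ has the domain $D_q(A)=L^q_\sigma(D)\cap W^{1,q}_0(D)\cap W^{2,q}(D)$,
which we equip with the norm of $W^{2,q}(D)$. We set
\begin{equation}\label{L}
L(t)v=Av-(\eta(t)+\omega(t)\times x)\cdot\nabla v+\omega(t)\times v .
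\end{equation}
This belongs to $L^q_\sigma(D)$ if $v\in D_q(A)$ and $(\omega(t)\times x)\cdot\nabla v\in L^q(D)$, see \cite[Section 2]{AH}.
As in \cite{HR14,AH}, let $Y_q=\{v\in D_q(A);\ \rho\nabla v\in L^q(D)\}$, with its natural norm.
What we need from the linear theory is the following.

\begin{proposition}[\cite{HR14,Hi20,AH}]\label{known}
The operators $L(t)$ generate a strongly continuous evolution operator $\{T(t,s)\}_{t\ge s\ge0}$ on $L^q_\sigma(D)$,
$1<q<\infty$, which does not depend on $q$. Fix $\T\in(0,\infty)$ and let $0\le s<t\le\T$.
\begin{enumerate}
\item Let $\alpha\in[0,3)$ and $\frac3{3-\alpha}<r_0<\infty$.
Then $P$ is bounded on $L^{r_0}_\alpha$, and $C^\infty_{0,\sigma}(D)$ is dense in $L^{r_0}_{\alpha,\sigma}$.
For $f\in L^{r_0}_{\alpha,\sigma}$, $r\in[r_0,\infty]$ and $j\in\{0,1\}$,
\begin{equation}\label{sm}
\|\rho^\alpha\nabla^jT(t,s)f\|_r\le C(t-s)^{-\frac j2-\frac32(\frac1{r_0}-\frac1r)}\|\rho^\alpha f\|_{r_0}.
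\end{equation}
As $t\to s$ we have $T(t,s)f\to f$ in $L^{r_0}_\alpha$ and, unless $(j,r)=(0,r_0)$,
the left side of \eqref{sm} is of smaller order than the power on the right.
\item Let $q>3/2$ and $f\in C^\infty_{0,\sigma}(D)$.
Then $T(\cdot,s)f$ belongs to $C^1((s,\infty);L^q_\sigma(D))\cap C((s,\infty);D_q(A))$, and $\partial_tT(t,s)f+L(t)T(t,s)f=0$.
\item Let $q>3/2$ and $0\le\theta<1/q$. Then $T(t,s)P$ maps $H^\theta_q$ into $D_q(A)$, and
\begin{equation}\label{sm2}
\|T(t,s)Pg\|_{W^{2,q}(D)}\le C(t-s)^{-1+\theta/2}\|g\|_{H^\theta_q}.
\end{equation}
\end{enumerate}
\end{proposition}

Item 1 is \cite[Theorem 2.1]{AH}, together with \cite{FS97} for the projection and the density.
Item 2 is contained in \cite[Proposition 2.1]{AH}.
Item 3 with $\theta=0$ is contained in \cite[Theorem 2.2]{AH}.
For $\theta>0$ it is estimate (6.7) of \cite{AH}, which is stated there for data in
$D_q(A^{\theta/2})=[L^q_\sigma(D),L^q_\sigma(D)\cap W^{1,q}(D)]_\theta$.
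The projection maps $H^\theta_q$ boundedly into this space, because it is bounded on $L^q(D)$ and on $W^{1,q}(D)$.

We lift the boundary value as in \cite{AH}. Take $\phi\in C_0^\infty(B_2)$ with $\phi=1$ on $B_1$, and put
\[
b=\tfrac12\rot\{\phi\,(\eta\times x-|x|^2\omega)\},\qquad
F=\Delta b+(\eta+\omega\times x)\cdot\nabla b-\omega\times b-\partial_tb .
\]
Both fields are supported in $B_2$, and all spatial derivatives of $b$ are bounded on bounded time intervals.
Moreover, $F$ is continuous for $t>0$ with values in $W^{1,\infty}$, with norm $O(t^{-\gamma})$ as $t\to0$.
For $v=u-b$, problem \eqref{ns} becomes
\begin{equation}\label{evo}
\partial_tv+L(t)v=Pg,\qquad g:=F-u\cdot\nabla u,\qquad v(0)=v_0:=u_0-b(0).
\end{equation}

From now on $q\in[3,\infty)$ and $v_0\in L^q_\sigma(D)$.
We call $v\in C([0,\T];L^q_\sigma(D))$ a \emph{mild solution} on $[0,\T]$ if
$t^{1/2}\|\nabla v(t)\|_q$ is bounded on $(0,\T]$, tends to zero as $t\to0$, and
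\begin{equation}\label{mild}
v(t)=T(t,0)v_0+\int_0^tT(t,s)Pg(s)\,ds .
\end{equation}
A mild solution exists locally in time and is unique; we recall the reasons in sections \ref{sec-mild} and \ref{sec-wei}.
Strong solutions satisfying \eqref{rate} correspond to the class
\[
\begin{split}
\mathcal S_q(\T)=\Big\{&v\in C^1((0,\T];L^q_\sigma(D))\cap C((0,\T];D_q(A));\\
&\qquad\sup_{0<t\le\T}t\big(\|\partial_tv(t)\|_q+\|\nabla^2v(t)\|_q\big)<\infty\Big\}.
\end{split}
\]
We also denote by $\mathcal C_q(\T)$ the set of continuous functions $f:(0,\T]\to L^q$ for which $t\|f(t)\|_q$ is bounded.

The first theorem needs no further assumption on $v_0$.
It identifies the drift term as the only obstruction to being strong.

\begin{theorem}\label{thm-reg}
Every mild solution $v$ on $[0,\T]$ belongs to $C((0,\T];D_q(A))\cap C^1((0,\T];L^q_{-1})$ and satisfies \eqref{evo} in $L^q_{-1}$.
There is a pressure $p$ such that $u=v+b$ and $p$ solve \eqref{ns}, and
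\[
\nabla^2v,\quad \nabla p,\quad \partial_tv-(\omega\times x)\cdot\nabla v\ \in\ \mathcal C_q(\T).
\]
\end{theorem}

With $v_*=0$, the next theorem extends \cite[Theorem 2.5]{AH}. We write
\[
\kappa_{j,r}=\frac j2+\frac32\Big(\frac1q-\frac1r\Big),\qquad j\in\{0,1\},\quad r\in[q,\infty].
\]

\begin{theorem}\label{thm-wei}
Let $v$ be a mild solution on $[0,\T]$.
Let $v_*$ be either zero or another mild solution on $[0,\T]$ for the same motion.
If $z=v-v_*$ satisfies $\rho z(0)\in L^q(D)$, then
\[
z\in\mathcal S_q(\T)\cap C((0,\T];Y_q)\cap C([0,\T];L^q_{1,\sigma}).
\]
Moreover, $t^{\kappa_{j,r}}\|\rho\nabla^jz(t)\|_r$ is bounded on $(0,\T]$ for all $j\in\{0,1\}$ and $r\in[q,\infty]$.
It tends to zero as $t\to0$ unless $(j,r)=(0,q)$.
\end{theorem}

\begin{remark}
Besides the case $q=3$ and the weaker assumption on the motion, the continuity with values in $Y_q$ is new;
compare \cite[Remarks 2.4 and 2.9]{AH}.
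Unlike \cite{AH}, we do not track the dependence of the bounds on the data.
\end{remark}

\begin{remark}
The time $\T$ is arbitrary.
Suppose that a basic flow and a perturbed flow are known as global mild solutions, as in stability theory.
Then the disturbance is a global strong solution as soon as its initial value lies in $L^q_1$, however large it is in that norm.
Thus the regularity question raised in \cite{As} does not require weighted estimates that are global in time.
We obtain no decay rate of the weighted norms as $t\to\infty$.
\end{remark}

\begin{remark}
The $C^1$-regularity in \eqref{motion} is necessary if no nonzero rigid velocity field is tangent to $\partial D$.
Indeed, let $\nu$ be the outer normal and let $u$ be of class $C^1$ with values in $L^q$.
Then $\int_{\partial D}\varphi\,\nu\cdot(\eta+\omega\times x)\,dS=\int_Du\cdot\nabla\varphi\,dx$ is of class $C^1$
for each $\varphi\in C_0^\infty(\R^3)$.
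These linear functionals of $(\eta,\omega)$ span the dual of $\R^6$.
\end{remark}

We come to the main result. For $\xi\in\R^3$ consider the condition
\begin{equation}\label{A}
(\xi\times x)\cdot\nabla v_0\in B^{-2}_{q,\infty},
\end{equation}
where the derivative is that of the zero extension.
Let $Q(t)$ be the orthogonal matrix determined by $Q'(t)x=Q(t)(\omega(t)\times x)$ and $Q(0)=I$.
The angular velocity in the inertial frame is $\widetilde\omega(t)=Q(t)\omega(t)$.

\begin{theorem}\label{thm-main}
Let $q\in[3,\infty)$ and $v_0\in L^q_\sigma(D)$, and let $v$ be the mild solution on $[0,\T]$.
\begin{enumerate}
\item If \eqref{A} holds for all $\xi$ in the span of $\{\widetilde\omega(t);\ 0\le t\le\T\}$, then $v\in\mathcal S_q(\T)$.
\item Suppose that $\omega(t)\in\R\,\omega(0)$ for all $t\in[0,\T]$. Then
\[
v\in\mathcal S_q(\T)\iff T(\cdot,0)v_0\in\mathcal S_q(\T)\iff \mbox{\eqref{A} holds for $\xi=\omega(0)$}.
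\]
\item The mild solution with initial value $v_0$ is of class $\mathcal S_q$, on each interval of existence and for every motion
satisfying \eqref{motion}, if and only if \eqref{A} holds for all $\xi\in\R^3$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{A} concerns spatial infinity only.
If $\rho v_0\in L^q$, then $(\xi\times x)\cdot\nabla v_0\in W^{-1,q}(\R^3)\subset B^{-1}_{q,\infty}$, which is one derivative more than needed.
The condition also holds, with no decay beyond $L^q$, if $v_0$ is axisymmetric about $\R\xi$ outside a ball.
\end{remark}

The last theorem shows that these results are sharp.

\begin{theorem}\label{thm-ex}
Let $q\in[3,\infty)$ and let $d$ be a unit vector. Prescribe one of the following two requirements.
\begin{enumerate}
\item For a given $\sigma>2$: $(\xi\times x)\cdot\nabla v_0\in B^{-\sigma}_{q,\infty}$ for all $\xi\in\R^3$, and \eqref{A} holds for $\xi=d$.
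\item For a given positive measurable function $\mu$ with $\mu(R)=o(R)$ as $R\to\infty$: $\mu(|x|)v_0\in L^q(D)$.
\end{enumerate}
Then there is a smooth $v_0\in L^q_\sigma(D)$ that meets the requirement and has the following property.
For every motion satisfying \eqref{motion}, the mild solution on $[0,\T]$ is not differentiable in $L^q(D)$
at any $t\in(0,\T]$ with $\widetilde\omega(t)\notin\R d$.
\end{theorem}

For constant $\omega\neq0$ and $d\perp\omega$ this gives solutions that are nowhere differentiable.
In case 1 the linearized flow $T(t,0)v_0$ is of class $C^1$ for $t>0$, see \eqref{dt} and \eqref{linflow} below.
The loss of regularity is therefore caused by the nonlinear term.

\begin{corollary}\label{cor}
For a given motion satisfying \eqref{motion}, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\omega(t)\in\R\,\omega(0)$ for all sufficiently small $t$.
\item[\rm(b)] For every $v_0\in L^q_\sigma(D)$, the mild solution belongs to $\mathcal S_q(\T)$ for some $\T>0$
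if and only if $T(\cdot,0)v_0$ does.
\end{enumerate}
\end{corollary}

\section{Some auxiliary results}\label{sec-aux}

From here on $\T$ is fixed, and constants may depend on $\T$, $q$, $D$, the motion and the solution unless stated otherwise.
By $\eps(t)$ we denote any nonnegative bounded measurable function on $(0,\T]$ that tends to zero as $t\to0$.
It may change from line to line.

\begin{lemma}\label{volterra}
For $a,c\in[0,1)$,
\[
\lim_{\lambda\to\infty}\ \sup_{0<t\le\T}t^{a+c-1}\int_0^te^{-\lambda(t-s)}(t-s)^{-a}s^{-c}\eps(s)\,ds=0 .
\]
Consequently, if a bounded measurable function $\varphi\ge0$ satisfies
\[
\varphi(t)\le M+\int_0^t(t-s)^{-1/2}s^{-1/2}\eps(s)\varphi(s)\,ds,
\]
then $\varphi\le CM$, where $C$ depends only on $\T$ and $\eps(\cdot)$.
\end{lemma}

\begin{proof}
The expression under the supremum equals $\int_0^1e^{-\lambda t(1-\tau)}(1-\tau)^{-a}\tau^{-c}\eps(t\tau)\,d\tau$.
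For $t\le\delta$ it is at most $C\sup_{s\le\delta}\eps(s)$.
For $t\ge\delta$ it tends to zero uniformly as $\lambda\to\infty$.
The second assertion follows by estimating $\sup_te^{-\lambda t}\varphi(t)$ with $\lambda$ large.
\end{proof}

The next lemma organizes the usual bootstrap argument. Let $\alpha\in\{0,1\}$ and $z_0\in L^q_{\alpha,\sigma}$.
Let $F_*(s)$ be supported in $B_2$ with $\|F_*(s)\|_\infty\le Cs^{-\gamma}$. Put
\begin{equation}\label{split}
z_{\rm lin}(t)=T(t,0)z_0+\int_0^tT(t,s)PF_*(s)\,ds,\qquad z_{\rm nl}(t)=-\int_0^tT(t,s)PN(s)\,ds .
\end{equation}
We are interested in the estimates
\begin{align}
\|\rho^\alpha(z(t)-z_0)\|_q&\le\eps(t),\label{b0}\\
\|\rho^\alpha\nabla^jz(t)\|_r&\le\eps(t)\,t^{-\kappa_{j,r}},\qquad j\in\{0,1\},\ r\in[q,\infty],\ (j,r)\ne(0,q).\label{b1}
\end{align}

\begin{lemma}\label{boot}
The function $z_{\rm lin}$ satisfies \eqref{b0} and \eqref{b1}. Suppose that
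\begin{equation}\label{N0}
\|\rho^\alpha N(s)\|_{2q/3}\le\eps(s)s^{-\frac12-\frac3{4q}} .
\end{equation}
Then $z=z_{\rm lin}+z_{\rm nl}$ satisfies \eqref{b0}.
It satisfies \eqref{b1} for a given pair $(j,r)$ if there is a finite $r_0\in[\frac{2q}3,r]$ such that
\begin{equation}\label{N1}
\frac j2+\frac32\Big(\frac1{r_0}-\frac1r\Big)<1,\qquad
\|\rho^\alpha N(s)\|_{r_0}\le\eps(s)s^{-1-\frac32(\frac1q-\frac1{r_0})}.
\end{equation}
\end{lemma}

\begin{proof}
The term $T(t,0)z_0$ is covered by Proposition \ref{known}.
By \eqref{sm} with $r_0=\min\{r,2q\}$, the contribution of $F_*$ to $\|\rho^\alpha\nabla^jz\|_r$ is at most $Ct^{1-\gamma-\kappa_{j,r}}$.
Since $\frac{2q}3\ge2>\frac32$, we may use \eqref{sm} with $r_0=\frac{2q}3$ to get
\[
\|\rho^\alpha z_{\rm nl}(t)\|_q\le\int_0^t(t-s)^{-\frac3{4q}}s^{-\frac12-\frac3{4q}}\eps(s)\,ds\le\eps(t).
\]
Finally, apply \eqref{sm} and \eqref{N1} to
$z_{\rm nl}(t)=T(t,t/2)z_{\rm nl}(t/2)-\int_{t/2}^tT(t,s)PN(s)\,ds$.
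\end{proof}

We shall use the product estimate
\begin{equation}\label{tame}
\|f\otimes f\|_{H^{1+\theta}_q}\le C\|f\|_\infty\|f\|_{H^{1+\theta}_q},\qquad 0<\theta<1 .
\end{equation}
On $\R^3$ this is \cite[Lemma X4]{KP}.
It carries over to $D$ by Stein's extension operator \cite[Chapter VI]{St},
which is bounded on $L^\infty$ and on all $W^{k,q}$ simultaneously.

Next we recall some facts on $\R^3$. Let $\K_t=e^{t\Delta}P_{\R^3}\dv$, acting on matrix fields.
This is convolution with a smooth kernel $K_t$, and by \cite[Proposition 11.1]{LR}
\begin{equation}\label{oseen}
|K_t(y)|+(|y|+\sqrt t)|\nabla K_t(y)|\le Ck_t(y),\qquad k_t(y):=(|y|+\sqrt t)^{-4}.
\end{equation}
The heat kernel is bounded by $C\sqrt t\,k_t$. Young's inequality gives
\begin{equation}\label{KLp}
\|\K_tH\|_r\le Ct^{-\frac12-\frac32(\frac1{r_0}-\frac1r)}\|H\|_{r_0},\qquad 1\le r_0\le r\le\infty .
\end{equation}
We put $\Phi(z,z')(t)=\int_0^t\K_{t-s}(z\otimes z')(s)\,ds$, so that
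\begin{equation}\label{restart}
\Phi(z,z')(t)=e^{(t-\tau)\Delta}\Phi(z,z')(\tau)+\int_\tau^t\K_{t-s}(z\otimes z')(s)\,ds .
\end{equation}
Since $t\mapsto K_t$ belongs to $L^1(0,\T;L^1)$, we have
\begin{equation}\label{cont}
H\in L^\infty(\tau,\T;L^q)\quad\Longrightarrow\quad \int_\tau^t\K_{t-s}H(s)\,ds\in C([\tau,\T];L^q).
\end{equation}

For $\xi\in\R^3$ and a vector field $f$ on $\R^3$, let
\[
\Omega_\xi f=(\xi\times y)\cdot\nabla f-\xi\times f .
\]
Let $|\xi|=1$, and let $O_\vartheta$ be the rotation by the angle $\vartheta$ about $\R\xi$.
Then $\Omega_\xi$ generates the group of isometries $(S_\vartheta f)(y)=O_\vartheta^\top f(O_\vartheta y)$ on $L^r$, $1<r<\infty$.
For $f\in L^r$, the distribution $\Omega_\xi f$ lies in $L^r$ if and only if $\|S_\vartheta f-f\|_r=O(|\vartheta|)$,
and then $\|S_\vartheta f-f\|_r\le|\vartheta|\|\Omega_\xi f\|_r$.
On matrix fields we define $S_\vartheta$, and thereby $\Omega_\xi$, through $S_\vartheta(f\otimes f')=S_\vartheta f\otimes S_\vartheta f'$.
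Both commute with $e^{t\Delta}$, with $\K_t$, and with multiplication by bounded axisymmetric functions.
Also, $|\Omega_\xi(f\otimes f)|\le2|f||\Omega_\xi f|$.
Condition \eqref{A} is equivalent to
\begin{equation}\label{A2}
\Omega_\xi e^{t\Delta}v_0\in\mathcal C_q(\T),
\end{equation}
and this does not depend on $\T$, by the semigroup property.

\section{Regularity of mild solutions}\label{sec-mild}

Equation \eqref{mild} has the form $v=z_{\rm lin}+z_{\rm nl}$ with $z_0=v_0$, $F_*=F$ and $N=u\cdot\nabla u$.
Local existence follows from Kato's iteration \cite{Ka}, as in \cite{HR14}. Indeed, set
\[
[f]_t=\sup_{0<s\le t}\big(s^{\frac3{4q}}\|f(s)\|_{2q}+s^{\frac12}\|\nabla f(s)\|_q\big).
\]
For $N=f\cdot\nabla f'$, estimate \eqref{sm} with $r_0=\frac{2q}3$ gives
$\|z_{\rm nl}(t)\|_q+[z_{\rm nl}]_t\le Ct^{\frac12-\frac3{2q}}[f]_t[f']_t$.
Moreover, $[z_{\rm lin}]_t+[b]_t\to0$ as $t\to0$ by Lemma \ref{boot}.
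The contraction principle therefore applies for small $\T$, and the fixed point satisfies $[v]_t\to0$.

\begin{lemma}\label{kato}
If $v$ is a mild solution, then $v$ and $u=v+b$ satisfy \eqref{b1} with $\alpha=0$.
\end{lemma}

\begin{proof}
The claim is clear for $b$. For $v$, the case $(j,r)=(1,q)$ is part of the definition.
The case $(0,2q)$ follows from the Gagliardo-Nirenberg inequality.
Hence $N=u\cdot\nabla u$ satisfies \eqref{N0}.
As $q\ge3$, it also satisfies \eqref{N1} with $r_0=\frac{2q}3$ and $(j,r)=(0,\infty)$, and Lemma \ref{boot} gives this case.
Then $\|N(s)\|_q\le\eps(s)s^{-1}$, which gives the case $(1,2q)$.
Next, $\|N(s)\|_{2q}\le\eps(s)s^{-1-\frac3{4q}}$, which gives the case $(1,\infty)$.
The remaining cases follow by interpolation.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm-reg}.}
Fix $\theta\in(0,1/q)$. For $0<\tau<t\le\T$ we have
\begin{equation}\label{re}
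v(t)=T(t,\tau)v(\tau)+\int_\tau^tT(t,s)Pg(s)\,ds,
\end{equation}
and $\|g(s)\|_q\le C/s$ by Lemma \ref{kato}.
Interpolating between \eqref{sm} and \eqref{sm2} with $\theta=0$,
we see that $T(t,s)P:L^q\to H^{1+\theta}_q$ has norm at most $C(t-s)^{-(1+\theta)/2}$.
Thus \eqref{re} with $\tau=t/2$ gives $\|v(t)\|_{H^{1+\theta}_q}\le Ct^{-(1+\theta)/2}$.
Since $u\cdot\nabla u=\dv(u\otimes u)$ and $\|u(s)\|_\infty\le Cs^{-1/2}$, it follows from \eqref{tame} that
\begin{equation}\label{gtheta}
\|g(s)\|_{H^\theta_q}\le Cs^{-1-\theta/2}.
\end{equation}
We use \eqref{re} with $\tau=t/2$ again, now together with \eqref{sm2}. This shows that $v(t)\in D_q(A)$ and
\[
\|v(t)\|_{W^{2,q}(D)}\le Ct^{-1}+C\int_{t/2}^t(t-s)^{-1+\theta/2}s^{-1-\theta/2}\,ds\le Ct^{-1}.
\]

We turn to continuity.
By item 2 of Proposition \ref{known}, \eqref{sm2} and density,
$T(\cdot,s)f$ is continuous on $(s,\T]$ with values in $D_q(A)$ for every $f\in L^q_\sigma(D)$.
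If $\tau$ stays away from zero, then \eqref{re}, \eqref{gtheta} and \eqref{sm2} give
\[
\|v(t)-T(t,\tau)v(\tau)\|_{W^{2,q}(D)}\le C(t-\tau)^{\theta/2}.
\]
Given $t_1\in(0,\T]$, take $\tau=t_1-\delta$.
We find that the oscillation of $v$ at $t_1$, measured in $W^{2,q}(D)$, is $O(\delta^{\theta/2})$ for all small $\delta$.
Hence $v\in C((0,\T];D_q(A))$, and consequently $g\in\mathcal C_q(\T)$.

It remains to derive the equation.
Formula \eqref{L} defines a bounded operator $L(t):D_q(A)\to L^q_{-1}$ that is norm continuous in $t$.
By density, for every $f\in L^q_\sigma(D)$ and $s<\tau<t$,
\[
T(t,s)f-T(\tau,s)f=-\int_\tau^tL(t')T(t',s)f\,dt'\qquad\mbox{in $L^q_{-1}$}.
\]
For $f=Pg(s)$ we may let $\tau\to s$, thanks to \eqref{sm2} and \eqref{gtheta}.
Insert these identities into \eqref{re}, started at a positive time smaller than $\tau$.
Fubini's theorem, justified by the same two estimates, yields
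\[
v(t)-v(\tau)=\int_\tau^t\big(Pg(t')-L(t')v(t')\big)\,dt' .
\]
The integrand is continuous with values in $L^q_{-1}$. So $v\in C^1((0,\T];L^q_{-1})$ and
\[
\partial_tv-(\omega\times x)\cdot\nabla v=-Av+\eta\cdot\nabla v-\omega\times v+Pg\in\mathcal C_q(\T).
\]
The pressure is given by $\nabla p=(I-P)(\Delta v+g)\in\mathcal C_q(\T)$.
\hfill$\Box$

\medskip
In what follows, $\partial_tv$ means the derivative in $L^q_{-1}$.
By the fundamental theorem of calculus, $v\in C^1((0,\T];L^q_\sigma(D))$ if and only if this derivative is continuous with values in $L^q$.
Hence $v\in\mathcal S_q(\T)$ if and only if $\partial_tv\in\mathcal C_q(\T)$.
If $v$ is differentiable in $L^q$ at a single time $t$, then $\partial_tv(t)\in L^q$.
All of this, and the theorem itself, applies also to $T(\cdot,0)v_0$, with $g$ replaced by zero.

\section{Weighted estimate}\label{sec-wei}

\noindent{\it Proof of Theorem \ref{thm-wei}.}
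Put $u=v+b$ and $u_*=v_*+b$. Both satisfy \eqref{b1} with $\alpha=0$.
The function $z=u-u_*$ equals $z_{\rm lin}+z_{\rm nl}$ as in \eqref{split}, with
\[
z_0=z(0),\qquad N=z\cdot\nabla u+u_*\cdot\nabla z .
\]
Here $F_*=0$ if $v_*$ is a mild solution, and $F_*=F-b\cdot\nabla b$ otherwise.
We regard $z_{\rm nl}=\Lambda z$ as a linear function of $z$, keeping $u$ and $u_*$ fixed.

For $\alpha\in\{0,1\}$ let $X_\alpha$ be the Banach space of measurable functions $f$ with finite norm
\[
\sup_{0<t\le\T}e^{-\lambda t}|f(t)|_\alpha,\qquad |f(t)|_\alpha:=\|\rho^\alpha f(t)\|_q+t^{1/2}\|\rho^\alpha\nabla f(t)\|_q .
\]
Set $a=\frac12+\frac3{4q}$. By H\"older's inequality,
\begin{equation}\label{Nw}
\|\rho^\alpha(f\cdot\nabla u+u_*\cdot\nabla f)(s)\|_{2q/3}\le\eps(s)s^{-a}|f(s)|_\alpha .
\end{equation}
Hence \eqref{sm} gives
\[
|\Lambda f(t)|_\alpha\le t^{1/2}\int_0^t(t-s)^{-a}s^{-a}\eps(s)|f(s)|_\alpha\,ds .
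\]
Since $2a-1\le\frac12$, Lemma \ref{volterra} shows that $\Lambda$ has norm at most $\frac12$ on both $X_0$ and $X_1$ when $\lambda$ is large.
Now $z\in X_0$, $z=z_{\rm lin}+\Lambda z$ and $z_{\rm lin}\in X_1\subset X_0$.
Therefore $z=\sum_{n\ge0}\Lambda^nz_{\rm lin}\in X_1$.
(For $z_{\rm lin}=0$ this proves the uniqueness of mild solutions.)

By \eqref{Nw}, condition \eqref{N0} holds with $\alpha=1$. Moreover,
\[
\|\rho N(s)\|_q\le\|\rho z\|_q\|\nabla u\|_\infty+\|u_*\|_\infty\|\rho\nabla z\|_q\le\eps(s)s^{-1}.
\]
Lemma \ref{boot} gives \eqref{b0}, and it gives \eqref{b1} for $j=0$ and for $j=1$, $r\le2q$.
It follows that $\|\rho N(s)\|_{2q}\le\eps(s)s^{-1-\frac3{4q}}$, which gives the remaining cases of \eqref{b1}.

It remains to prove continuity. Let $j\in\{0,1\}$ and $f\in C^\infty_{0,\sigma}(D)$.
For $t>s$, the function $\nabla^jT(t,s)f$ is continuous in $L^q$, and it is locally bounded in $L^q_{3/2}$ by \eqref{sm}.
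By interpolation it is continuous in $L^q_1$.
By density and \eqref{sm}, the same holds for every $f\in L^q_{1,\sigma}$.
For $\tau$ away from zero, the analogue of \eqref{re} for $z$ gives
\[
\|\rho\nabla^j(z(t)-T(t,\tau)z(\tau))\|_q\le C(t-\tau)^{1/2}.
\]
As in section \ref{sec-mild}, we conclude that $\rho\nabla^jz\in C((0,\T];L^q)$.
In particular, $(\omega\times x)\cdot\nabla z\in\mathcal C_q(\T)$.
Theorem \ref{thm-reg} now shows that $z\in C((0,\T];Y_q)\cap\mathcal S_q(\T)$.
\hfill$\Box$

\section{Reduction to the whole space}\label{sec-whole}

Let $v$ be a mild solution, extended by zero. We pass to the inertial frame by
\[
y=Q(t)x+h(t),\qquad h(t)=\int_0^tQ(s)\eta(s)\,ds,\qquad w(y,t)=Q(t)v(x,t).
\]
Then $w(0)=v_0$, $\dv w=0$ on $\R^3$, and $w\in C([0,\T];L^q(\R^3))\cap C((0,\T];W^{1,q}(\R^3))$.
By Lemma \ref{kato}, $w$ satisfies \eqref{b1} with $\alpha=0$. In particular,
\begin{equation}\label{wsmall}
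t^{\frac12}\|w(t)\|_\infty+t^{\frac12-\frac3{4q}}\|w(t)\|_{2q}\le\eps(t).
\end{equation}
Put $R_0=2+\max_{[0,\T]}|h|$. By Theorem \ref{thm-reg} and the chain rule, with a suitable pressure $\pi$,
\begin{equation}\label{wns}
\partial_tw-\Delta w+\dv(w\otimes w)+\nabla\pi=0\qquad\mbox{for $|y|>R_0$}.
\end{equation}
The chain rule also gives
\[
(\Omega_{\widetilde\omega(t)}w)(y,t)=Q(t)\big[(\omega\times(x+Q^\top h))\cdot\nabla v-\omega\times v\big](x,t).
\]
Rigid changes of variables act on $L^q(\R^3)$ as strongly continuous isometries.
Hence Theorem \ref{thm-reg} implies that, as a function of $y$ and $t$,
\begin{equation}\label{dt}
Q(t)(\partial_tv)(x,t)-(\Omega_{\widetilde\omega(t)}w)(y,t)\ \in\ \mathcal C_q(\T).
\end{equation}
We record two consequences:
\begin{gather}
v\in\mathcal S_q(\T)\iff\Omega_{\widetilde\omega(t)}w(t)\in\mathcal C_q(\T),\label{crit}\\
\mbox{$v$ is differentiable in $L^q$ at $t$}\ \Longrightarrow\ \Omega_{\widetilde\omega(t)}w(t)\in L^q.\label{crit2}
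\end{gather}

The influence of the body is contained in the field $G$ defined by
\begin{equation}\label{int}
w(t)=e^{t\Delta}v_0+G(t)-\Phi(w,w)(t).
\end{equation}

\begin{lemma}\label{G}
We have $G\in C([0,\T];L^q)$, and there is $R_1$ such that
\begin{equation}\label{Gfar}
|G(y,t)|+|y||\nabla G(y,t)|\le C|y|^{-2}\qquad(|y|\ge R_1,\ 0<t\le\T).
\end{equation}
Moreover, $\Omega_\xi G\in\mathcal C_q(\T)$ for every $\xi\in\R^3$.
\end{lemma}

\begin{proof}
By \eqref{KLp} and \eqref{wsmall} we have $\|\Phi(w,w)(t)\|_q\le\eps(t)$, and
\[
\|\nabla\Phi(w,w)(t)\|_q\le C\int_0^t(t-s)^{-\frac12-\frac3{4q}}\|w(s)\|_{2q}\|\nabla w(s)\|_q\,ds\le Ct^{-1/2}.
\]
By \eqref{restart} and \eqref{cont}, $\Phi(w,w)$ is continuous for $t>0$ with values in $W^{1,q}$.
Thus $G\in C([0,\T];L^q)\cap C((0,\T];W^{1,q})$, with $G(0)=0$, $\dv G=0$ and $\|\nabla G(t)\|_q\le Ct^{-1/2}$.

By \eqref{wns}, the vorticity $\zeta=\rot G$ solves the heat equation for $|y|>R_0$ in the sense of distributions.
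Take a smooth function $\chi$ that vanishes on $B_{R_0+1}$ and equals one outside $B_{R_0+2}$.
Then $\chi\zeta\in C([0,\T];W^{-1,q}(\R^3))$ vanishes at $t=0$. Therefore
\[
\chi\zeta(t)=\int_0^te^{(t-s)\Delta}\big[(\Delta\chi)\zeta-2\dv(\nabla\chi\otimes\zeta)\big](s)\,ds .
\]
The source is supported in $\overline{B_{R_0+2}}$, and $\zeta\in L^1(0,\T;L^q)$.
The Gaussian bounds for the heat kernel give
\begin{equation}\label{zfar}
|\zeta(y,t)|+|\nabla\zeta(y,t)|\le Ce^{-|y|}\qquad(|y|\ge R_0+3,\ 0<t\le\T).
\end{equation}

In particular, $\zeta(t)\in L^1\cap L^q$. Let $E(y)=(4\pi|y|)^{-1}$.
Then $G=\rot(E*\zeta)$, because the difference is harmonic and belongs to $L^q$.
Take $\chi_1\in C_0^\infty(B_{R_0+4})$ with $\chi_1=1$ on $B_{R_0+3}$.
Since $\chi_1\zeta=\rot(\chi_1G)-\nabla\chi_1\times G$, we have
\[
|\nabla^j\rot(E*(\chi_1\zeta))(y)|\le C|y|^{-2-j}\|G(t)\|_q\qquad(|y|\ge2R_0+8,\ j=0,1).
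\]
By \eqref{zfar}, the part $(1-\chi_1)\zeta$ contributes $O(|y|^{-2-j})$ as well.
To see this, split it smoothly into pieces supported in $B_{|y|/2}$ and outside $B_{|y|/4}$,
and let $\nabla^j$ fall on $E$ for the first piece and on the piece itself for the second.
This proves \eqref{Gfar}.

The function $|y|^{-2}$ is $q$-integrable at infinity, so the tails of $\Omega_\xi G(t)$ are small in $L^q$ uniformly in $t$.
Together with the regularity of $G$ found above, this proves the last assertion.
\end{proof}

The same argument applies to the linearized flow $T(\cdot,0)v_0$, with the quadratic terms omitted.
Its inertial version is $e^{t\Delta}v_0+G$, with a field $G$ as in Lemma \ref{G}, and \eqref{dt} holds for it. Hence
\begin{equation}\label{linflow}
T(\cdot,0)v_0\in\mathcal S_q(\T)\iff\Omega_{\widetilde\omega(t)}e^{t\Delta}v_0\in\mathcal C_q(\T).
\end{equation}

\section{Angular derivative of the Duhamel term}\label{sec-ang}

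In this section we fix a unit vector $\xi$ and write $\Omega=\Omega_\xi$.
We work on a time interval $(0,\T_1]$ with $\T_1\le1$, and all constants depend only on $q$.
Let $J_m=m+[0,1)^3$ for $m\in\mathbb Z^3$. For $z\in C((0,\T_1];L^q(\R^3))$ define
\begin{gather*}
a_m(z)=\sup_t\|z(t)\|_{L^q(J_m)},\qquad \|z\|_\Z=\Big(\sum_ma_m(z)^q\Big)^{1/q},\\
\beta(z)=\sup_tt^{1/2}\|z(t)\|_\infty,\qquad \N(z)=\sup_tt\|\Omega z(t)\|_q .
\end{gather*}
The functions with $\|z\|_\Z<\infty$ form a Banach space $\Z$, and $\sup_t\|z(t)\|_q\le\|z\|_\Z$.
Let $\|z\|_{\Z,R}$ be defined like $\|z\|_\Z$, with the sum restricted to the cubes that meet $\{|\xi\times y|>R\}$.
For each $z\in\Z$, this seminorm decreases to zero as $R\to\infty$.

\begin{lemma}\label{Z}
We have $\|e^{t\Delta}f\|_\Z\le C\|f\|_q$ and
\[
\|\Phi(z,z')\|_\Z+\|\Phi(z',z)\|_\Z\le C\beta(z)\|z'\|_\Z .
\]
\end{lemma}

\begin{proof}
Use $\|k_t\|_1=Ct^{-1/2}$ for neighboring cubes and $k_t(y)\le|y|^{-4}$ for the others. For $t\le1$ this gives
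\[
\|k_t*f\|_{L^q(J_m)}\le Ct^{-1/2}\sum_{m'}(1+|m-m'|)^{-4}\|f\|_{L^q(J_{m'})}.
\]
Both assertions follow from \eqref{oseen}, the bound for the heat kernel, Young's inequality on $\mathbb Z^3$,
and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$.
\end{proof}

\begin{proposition}\label{key}
Let $z\in\Z$ with $\beta(z)+\N(z)<\infty$. Then, for every $R\ge4$,
\begin{equation}\label{keyest}
\N(\Phi(z,z))\le C\big(\beta(z)+\|z\|_{\Z,R}\big)\N(z)+CR\|z\|_\Z^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in(0,\T_1]$ and put $\ell=\sqrt t$.
The part of $\Phi(z,z)(t)$ with $s>t/2$ is harmless:
\[
\Big\|\Omega\int_{t/2}^t\K_{t-s}(z\otimes z)\,ds\Big\|_q
\le C\int_{t/2}^t(t-s)^{-1/2}\|z\|_\infty\|\Omega z\|_q\,ds\le Ct^{-1}\beta(z)\N(z).
\]
It remains to estimate $\Omega I$, where $I=\int_0^{t/2}\K_{t-s}(z\otimes z)(s)\,ds$. We do this in four steps.

\smallskip
\emph{Step 1: a pointwise bound.}
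Introduce the cylindrical shells
\[
A_0=\{|\xi\times y|\le R\},\qquad A_j=\{2^{j-1}R<|\xi\times y|\le2^jR\}\quad(j\ge1),
\]
and set
\[
\delta_j=\frac{\ell}{2^jR}\le1,\qquad M_j=\sup_s\|z(s)\|_{L^q(A_j)}.
\]
A cube of side at most one meets at most two shells. Hence
\begin{equation}\label{Mj}
M_j\le\|z\|_\Z\quad(j\ge0),\qquad\sum_{j\ge1}M_j^q\le2\|z\|_{\Z,R}^q .
\end{equation}
For $s\le t/2$ we have $k_{t-s}\le4k_t$, and there are two bounds:
\begin{equation}\label{two}
|\Omega\K_{t-s}(1_{A_j}z\otimes z)|\le
\begin{cases}
C\,k_t*(\delta_j^{-1}1_{A_j}|z|^2),\\
C\,k_t*(1_{A_j}|z||\Omega z|).
\end{cases}
\end{equation}
For the first we differentiate the kernel, using \eqref{oseen} and $|\xi\times y|\le2^jR+|y-y'|$ for $y'\in A_j$.
For the second we commute $\Omega$ with $\K_{t-s}$ and with $1_{A_j}$.

Put $s_0=t/2$, and let $s_j\in(0,t/2]$ for $j\ge1$ be chosen later.
We use the first bound for $s<s_j$ and the second for $s>s_j$.
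The series $\sum_j1_{A_j}z\otimes z$ converges in $L^{q/2}$, so \eqref{oseen} allows us to differentiate term by term. This gives
\[
|\Omega I|\le C\,k_t*\sum_{j\ge0}H_j,\qquad
H_j=1_{A_j}\Big(\delta_j^{-1}\int_0^{s_j}|z|^2\,ds+\int_{s_j}^{t/2}|z||\Omega z|\,ds\Big).
\]

\smallskip
\emph{Step 2: summation over the shells.}
Consider the norm
\[
\langle H\rangle=\Big(\sum_m\|H\|_{L^{q/2}(\ell J_m)}^q\Big)^{1/q}.
\]
On the cube $\ell J_m$ we have
\[
k_t*|H|\le C\ell^{-4}\sum_{m'}(1+|m-m'|)^{-4}\,\ell^{3-6/q}\|H\|_{L^{q/2}(\ell J_{m'})}.
\]
By Young's inequality on $\mathbb Z^3$, it follows that $\|k_t*|H|\|_q\le C\ell^{-1-3/q}\langle H\rangle$.
Each cube meets at most two shells, and $t\ell^{-1-3/q}\le1$ because $q\ge3$. Therefore
\begin{equation}\label{sum}
t\|\Omega I\|_q\le C\Big(\sum_{j\ge0}\langle H_j\rangle^q\Big)^{1/q}.
\end{equation}
We also note the elementary inequalities
\begin{equation}\label{elem}
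\langle H\rangle\le\|H\|_{q/2},\qquad
\langle ff'\rangle\le\sup_m\|f\|_{L^q(\ell J_m)}\,\|f'\|_q .
\end{equation}
The first gives $\langle H_0\rangle\le\delta_0^{-1}tM_0^2\le R\|z\|_\Z^2$.

\smallskip
\emph{Step 3: gain from angular regularity.}
Let $j\ge1$, and let $f$ and $\Omega f$ belong to $L^q$.
On almost every circle about $\R\xi$, the function $|f|^q$ is absolutely continuous in the angle $\vartheta$,
with derivative at most $q|f|^{q-1}|\Omega f|$ in absolute value. On such a circle
\[
\sup_\vartheta|f|^q\le\int_0^{2\pi}\Big(\frac1{2\pi}|f|^q+q|f|^{q-1}|\Omega f|\Big)d\vartheta .
\]
If the circle lies in $A_j$, its intersection with $\ell J_m$ has angular measure at most $C\delta_j$.
Integrating over all these circles and using H\"older's inequality, we obtain
\[
\|f\|^q_{L^q(A_j\cap\ell J_m)}\le C\delta_j\big(\|f\|^q_{L^q(A_j)}+\|f\|_{L^q(A_j)}^{q-1}\|\Omega f\|_q\big).
\]
Put $\N_*=\N(z)+\|z\|_\Z$. For $s\le t/2$, both $M_j$ and $\|\Omega z(s)\|_q$ are at most $\N_*/s$.
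Taking $f=z(s)$ and using \eqref{elem}, we arrive at
\begin{equation}\label{gain}
\big\langle1_{A_j}|z(s)||\Omega z(s)|\big\rangle\le C\delta_j^{1/q}M_j^{1-1/q}(\N_*/s)^{1+1/q}.
\end{equation}

\smallskip
\emph{Step 4: choice of the splitting times.}
If $M_j=0$, then $H_j=0$. Otherwise we take
\[
s_j=\min\Big\{\frac t2,\ \frac{\delta_j\N_*}{M_j}\Big\}.
\]
By \eqref{elem} and \eqref{gain},
\[
\langle H_j\rangle\le\delta_j^{-1}s_jM_j^2
+C\delta_j^{1/q}M_j^{1-1/q}\N_*^{1+1/q}\int_{\delta_j\N_*/M_j}^\infty s^{-1-1/q}\,ds\le C\N_*M_j .
\]
Now \eqref{sum} and \eqref{Mj} give $t\|\Omega I\|_q\le C\N_*\|z\|_{\Z,R}+CR\|z\|^2_\Z$. This proves \eqref{keyest}.
\end{proof}

\section{Strong solution}\label{sec-strong}

\begin{proposition}\label{equiv}
Let $v$ be a mild solution on $[0,\T]$, let $w$ be as in section \ref{sec-whole}, and let $\xi\in\R^3$.
The following are equivalent.
\begin{enumerate}
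\item[\rm(i)] Condition \eqref{A} holds.
\item[\rm(ii)] $\|\Omega_\xi w(t)\|_q=O(1/t)$ as $t\to0$.
\item[\rm(iii)] $\Omega_\xi w\in\mathcal C_q(\T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $|\xi|=1$. Put $W_0=e^{t\Delta}v_0+G$, so that $w=W_0-\Phi(w,w)$.
Let $\T_1\le\min\{1,\T\}$. By Lemmas \ref{G} and \ref{Z} we have $W_0\in\Z$.
By Lemma \ref{G} and \eqref{A2},
\begin{equation}\label{W0}
{\rm(i)}\iff\N(W_0)<\infty\iff\Omega W_0\in\mathcal C_q(\T).
\end{equation}

Estimate \eqref{keyest} presupposes that $\N(z)$ is finite, so we approximate $w$ by the iterates
\[
W_{n+1}=W_0-\Phi(W_n,W_n),\qquad n\ge0 .
\]
Put $\|z\|_*=\beta(z)+\sup_{t\le\T_1}t^{\frac12-\frac3{4q}}\|z(t)\|_{2q}$.
By \eqref{KLp} with $r_0=2q$, we have $\|\Phi(z,z')\|_*\le c_0\|z\|_*\|z'\|_*$ with $c_0=c_0(q)$.
Let $\delta\le1/(9c_0)$ be a small number depending only on $q$.
By \eqref{wsmall} we can choose $\T_1$ so small that $\|w\|_*\le\delta$.
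Then $\|W_0\|_*\le2\delta$, and by induction $\|W_n\|_*\le3\delta$ for all $n$.
Lemma \ref{Z} and \eqref{KLp} give
\begin{align*}
\|W_{n+2}-W_{n+1}\|_\Z&\le C\delta\|W_{n+1}-W_n\|_\Z,\\
\sup_{t\le\T_1}\|W_{n+1}(t)-w(t)\|_q&\le C\delta\sup_{t\le\T_1}\|W_n(t)-w(t)\|_q .
\end{align*}
For small $\delta$ it follows that $w\in\Z$ and that $W_n\to w$ in $\Z$.

Assume (ii), and take $\T_1$ so small that also $\N(w)<\infty$.
Then $\N(\Phi(w,w))<\infty$ by Proposition \ref{key}. Hence $\N(W_0)<\infty$, which is (i).

Assume (i). Since $W_n$ converges in $\Z$, there is $R\ge4$ with $\|W_n\|_{\Z,R}\le\delta$ for all $n$.
For small $\delta$, Proposition \ref{key} shows inductively that $\N(W_n)$ is finite and that
\[
\N(W_{n+1})\le\N(W_0)+\tfrac12\N(W_n)+CR\sup_n\|W_n\|_\Z^2 .
\]
So $\N(W_n)$ is bounded, and $\N(w)<\infty$ by weak compactness in $L^q$. This is (ii).

Still assuming (i), fix $\tau\in(0,\T_1]$. By \eqref{restart}, for $t\in[\tau,\T]$,
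\[
w(t)=W(t)-\int_\tau^t\K_{t-s}(w\otimes w)\,ds,\qquad W(t):=W_0(t)+e^{(t-\tau)\Delta}(w-W_0)(\tau).
\]
By \eqref{W0} and (ii), we have $\Omega W\in C([\tau,\T];L^q)$.
Since $w$ is bounded on $\R^3\times[\tau,\T]$, the function $\varphi(t)=\|S_\vartheta w(t)-w(t)\|_q$ satisfies
\[
\varphi(t)\le C|\vartheta|+C\int_\tau^t(t-s)^{-1/2}\varphi(s)\,ds .
\]
Lemma \ref{volterra} gives $\varphi\le C|\vartheta|$, so that $\Omega w\in L^\infty(\tau,\T;L^q)$.
Then \eqref{cont} with $H=\Omega(w\otimes w)$ shows that $\Omega w\in C([\tau,\T];L^q)$.
As $\tau$ is arbitrary, (iii) follows. The implication from (iii) to (ii) is trivial.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm-main}.}
Let $\{\xi_i\}$ be a basis of the span in item 1.
Then $\widetilde\omega(t)=\sum_ic_i(t)\xi_i$ with coefficients $c_i$ continuous on $[0,\T]$.
By Proposition \ref{equiv}, $\Omega_{\widetilde\omega(t)}w=\sum_ic_i(t)\Omega_{\xi_i}w\in\mathcal C_q(\T)$.
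Item 1 now follows from \eqref{crit}.

In item 2 we can write $\omega(t)=c(t)\omega(0)$ with $c$ continuous and $c(0)=1$.
Then $Q(t)\omega(0)$ is constant, so that $\widetilde\omega(t)=c(t)\omega(0)$.
By \eqref{crit} and Proposition \ref{equiv}, $v\in\mathcal S_q(\T)$ if and only if \eqref{A} holds for $\xi=\omega(0)$.
By \eqref{linflow} and \eqref{A2}, the same is true for $T(\cdot,0)v_0$.

In item 3, sufficiency follows from item 1.
Necessity follows from item 2, applied to the constant motions $\eta=0$, $\omega=\xi$.
\hfill$\Box$

\section{Loss of differentiability}\label{sec-ex}

Both examples of Theorem \ref{thm-ex} have the form
\begin{equation}\label{data}
v_0=\sum_{k\ge1}f_k(\cdot-y_k),\qquad y_k=R_kd,\qquad f_k\in C^\infty_{0,\sigma}(B_1),
\end{equation}
where $R_1\ge16$, $R_{k+1}\ge16R_k$ and $\sum_k\|f_k\|_\infty<\infty$. Clearly $v_0\in L^q_\sigma(D)$.
(In this section $R_k$ refers to these radii only.)
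Let $w$ be the inertial version of a mild solution on $[0,\T]$ with this initial value.
The first lemma reduces the problem to finding a limit profile.

\begin{lemma}\label{profile}
Fix $t\in(0,\T]$. Let $c_k>0$ satisfy $\inf_kc_kR_k>0$.
Suppose that $c_k^{-1}w(y_k+\cdot,t)$ converges in the sense of distributions to some $\Psi\in L^2(\R^3)\setminus\{0\}$.
If $\widetilde\omega(t)\notin\R d$, then $v$ is not differentiable in $L^q$ at $t$.
\end{lemma}

\begin{proof}
Put $\xi=\widetilde\omega(t)$ and $w_k=c_k^{-1}w(y_k+\cdot,t)$.
If $v$ were differentiable at $t$, then $\Omega_\xi w(t)\in L^q$ by \eqref{crit2}. In the identity
\[
(c_kR_k)^{-1}(\Omega_\xi w)(y_k+\cdot,t)=(\xi\times d)\cdot\nabla w_k+R_k^{-1}\Omega_\xi w_k,
\]
the left side would then tend to zero in $L^q_{\rm loc}$.
The right side tends to $(\xi\times d)\cdot\nabla\Psi$.
But a nonzero $L^2$-function cannot be constant in the direction $\xi\times d\ne0$.
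\end{proof}

The second lemma shows that, near $y_k$, the solution hardly feels the body or the other terms of \eqref{data}.
For $\alpha\in(0,1)$ put $\|f\|_{(k)}=\|\rho(\cdot-y_k)^{-\alpha}f\|_q$.

\begin{lemma}\label{stab}
Let $V_k$ be bounded in $L^\infty(0,\T;L^q\cap L^\infty)$, uniformly in $k$, and define $\mathcal E_k$ by
\[
V_k=e^{t\Delta}f_k(\cdot-y_k)-\Phi(V_k,V_k)+\mathcal E_k .
\]
Then, with $C$ independent of $k$,
\[
\sup_{0<t\le\T}\|w(t)-V_k(t)\|_{(k)}\le CR_k^{-\alpha}+C\sup_{0<t\le\T}\|\mathcal E_k(t)\|_q .
\]
\end{lemma}

\begin{proof}
Since $\alpha<1$, we have $\|\rho^\alpha k_t\|_1\le Ct^{-1/2}$.
In view of $\rho(y+y')\le\rho(y)\rho(y')$, the operators $e^{t\Delta}$ and $t^{1/2}\K_t$ are therefore bounded for $\|\cdot\|_{(k)}$,
uniformly in $k$ and $t\le\T$. By \eqref{int},
\[
w-V_k=e^{t\Delta}\big(v_0-f_k(\cdot-y_k)\big)+G-\mathcal E_k-\Phi(w-V_k,w)-\Phi(V_k,w-V_k).
\]
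The first term is $O(R_k^{-\alpha})$ in the norm $\|\cdot\|_{(k)}$,
because $v_0-f_k(\cdot-y_k)$ vanishes for $|y-y_k|<R_k/2$. By Lemma \ref{G}, for large $k$,
\[
\|G(t)\|_{(k)}\le CR_k^{-\alpha}\|G(t)\|_q+\|G(t)\|_{L^q(|y|>R_k/2)}\le CR_k^{-\alpha}+CR_k^{-2+3/q}\le CR_k^{-\alpha}.
\]
For the finitely many other $k$ this bound is trivial.
Since $\|w(s)\|_\infty+\|V_k(s)\|_\infty\le\eps(s)s^{-1/2}$ uniformly in $k$, Lemma \ref{volterra} completes the proof.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm-ex}, case 1.}
Choose a unit vector $d_1\perp d$, put $d_2=d\times d_1$, and fix a real function $\psi\in C_0^\infty(B_1)$, $\psi\ne0$. Set
\[
a_k=k^{-2},\qquad n_k=4^k,\qquad R_k=n_k^\sigma,
\]
and
\begin{align*}
f_k&=a_kn_k^{-1}\rot\big(\psi\sin(n_kd\cdot y)\,d_1\big)\\
&=a_k\big[\psi\cos(n_kd\cdot y)\,d_2+n_k^{-1}\sin(n_kd\cdot y)\,\nabla\psi\times d_1\big].
\end{align*}
For $\varphi\in C_0^\infty(\R^3)$, $M\ge0$, $1\le r\le\infty$ and $n\ge1$ we have
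\begin{equation}\label{osc}
\|e^{t\Delta}(\varphi e^{\pm ind\cdot y})\|_r\le C_{\varphi,M}(1+n^2t)^{-M}\qquad(0<t\le\T).
\end{equation}
This follows by writing the exponential as $(\pm in)^{-1}d\cdot\nabla$ applied to itself and integrating by parts repeatedly.

\smallskip
\emph{The Besov conditions.}
The field $(\xi\times y)\cdot\nabla[f_k(\cdot-y_k)]$ is a translate of
$R_k(\xi\times d)\cdot\nabla f_k+(\xi\times y)\cdot\nabla f_k$.
Since $\xi\times d\perp d$, the derivative in the first term does not act on the oscillating factors.
By \eqref{osc} with $M=\sigma/2$, for $t\le1$ and $|\xi|=1$,
\[
\|e^{t\Delta}(\xi\times y)\cdot\nabla v_0\|_q\le C\sum_ka_k\frac{R_k|\xi\times d|+n_k}{(1+n_k^2t)^{\sigma/2}}
\le C\big(|\xi\times d|\,t^{-\sigma/2}+t^{-1/2}\big).
\]
Thus $v_0$ meets requirement 1.

\smallskip
\emph{An approximate solution.}
Put $U_k=e^{t\Delta}f_k(\cdot-y_k)$, $Z_k=\Phi(U_k,U_k)$ and $V_k=U_k-Z_k$. Then
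\[
\mathcal E_k=\Phi(Z_k,Z_k)-\Phi(U_k,Z_k)-\Phi(Z_k,U_k).
\]
By \eqref{osc}, $\|U_k(s)\|_r\le Ca_k(1+n_k^2s)^{-2}$ for all $r\in[1,\infty]$.
By scaling, $\int_0^t(t-s)^{-1/2}(1+n^2s)^{-2}\,ds\le C/n$.
Hence \eqref{KLp} gives
\[
\|Z_k(t)\|_r\le Ca_k^2n_k^{-1},\qquad\|\mathcal E_k(t)\|_q\le Ca_k^3n_k^{-2}.
\]
Put $c_k=a_k^2n_k^{-2}$, and choose $\alpha\in(2/\sigma,1)$. This is where $\sigma>2$ is used.
Then $R_k^{-\alpha}=o(c_k)$, and in particular $c_kR_k\to\infty$.
Lemma \ref{stab} gives $\|w(t)-V_k(t)\|_{(k)}=o(c_k)$.
For fixed $t>0$ we also have $\|U_k(t)\|_q\le Ca_kn_k^{-4}t^{-2}=o(c_k)$. Therefore
\begin{equation}\label{approx}
c_k^{-1}(w+Z_k)(y_k+\cdot,t)\to0\qquad\mbox{in $L^q_{\rm loc}(\R^3)$}.
\end{equation}

\smallskip
\emph{The limit profile.}
Let $\widetilde U_k(\tau)=a_k^{-1}e^{(\tau/n_k^2)\Delta}f_k$. The substitution $s=\tau/n_k^2$ gives
\[
c_k^{-1}Z_k(y_k+\cdot,t)=\int_0^{n_k^2t}\K_{t-\tau/n_k^2}(\widetilde U_k\otimes\widetilde U_k)(\tau)\,d\tau .
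\]
For fixed $\tau$, Plancherel's theorem and dominated convergence show that
\[
\widetilde U_k(\tau)-e^{-\tau}\psi\cos(n_kd\cdot y)\,d_2\to0\qquad\mbox{in $L^2$}.
\]
By the Riemann-Lebesgue lemma, $(\widetilde U_k\otimes\widetilde U_k)(\tau)$ then converges weakly in $L^1$ to
$\frac12e^{-2\tau}\psi^2d_2\otimes d_2$.
Its $L^1$-norm is at most $C(1+\tau)^{-4}$.
For a test field $\varphi$, the function $s\mapsto\nabla P_{\R^3}e^{s\Delta}\varphi$ is continuous on $[0,t]$ with values in $L^\infty$.
Testing against $\varphi$ and using dominated convergence in $\tau$, we deduce from \eqref{approx} that
\[
c_k^{-1}w(y_k+\cdot,t)\to\Psi:=-\tfrac14\K_t(\psi^2d_2\otimes d_2)
\]
in the sense of distributions. We have $\Psi\in L^2$ and
\[
d_1\cdot\rot\Psi=\tfrac14e^{t\Delta}(d\cdot\nabla)(d_2\cdot\nabla)\psi^2 .
\]
This does not vanish identically, since $\psi^2\neq0$ has compact support and $e^{t\Delta}$ is injective on $L^2$.
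Lemma \ref{profile} now applies for every $t\in(0,\T]$.
\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thm-ex}, case 2.}
Fix a nonzero $f\in C^\infty_{0,\sigma}(B_1)$.
Choose the radii in \eqref{data} so that $\mu(R)\le2^{-k}R_k$ for $|R-R_k|\le1$, and put $f_k=f/R_k$.
Then $\mu(|x|)v_0\in L^q(D)$.

We apply Lemma \ref{stab} with $V_k=0$ and $\alpha=\frac12+\frac1q$.
Here $\|\mathcal E_k(t)\|_q\le C/R_k$, so that $\|w(s)\|_{(k)}\le CR_k^{-\alpha}$.
For a test field $\varphi$ we have $k_s*|\varphi|\le Cs^{-1/2}\rho^{-4}$.
Also, $\rho^{2\alpha-4}\in L^{q/(q-2)}(\R^3)$, because $\alpha<\frac12+\frac3q$.
H\"older's inequality gives
\[
\Big|\int\Phi(w,w)(y_k+y,t)\cdot\varphi(y)\,dy\Big|\le C\sup_s\|w(s)\|_{(k)}^2\le CR_k^{-2\alpha}=o(1/R_k).
\]
By \eqref{Gfar}, $R_kG(y_k+\cdot,t)\to0$ locally uniformly.
By the Gaussian decay of the heat kernel, $R_k(e^{t\Delta}v_0)(y_k+\cdot)\to e^{t\Delta}f$ locally uniformly.
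In view of \eqref{int}, Lemma \ref{profile} applies with $c_k=1/R_k$ and $\Psi=e^{t\Delta}f$.
\hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
Item 2 of Theorem \ref{thm-main} shows that (a) implies (b). Suppose that (a) fails.
Then there is a unit vector $d$ such that $\omega(0)\in\R d$, but $\omega(t)\notin\R d$ for some arbitrarily small $t$.
(If $\omega(0)=0$, at least one of any two non-parallel unit vectors will do.)

The same is then true of $\widetilde\omega$.
Indeed, if $\widetilde\omega(t)\in\R d$ on an interval $[0,\delta]$, then $(Q^\top d)'=-\omega\times Q^\top d=0$ there,
and so $\omega(t)\in\R d$ on that interval.

Take $v_0$ from case 1 of Theorem \ref{thm-ex}, with $\sigma=4-2\gamma>2$.
The mild solution belongs to no $\mathcal S_q(\T)$.
On the other hand, $\widetilde\omega'=Q\omega'$, so that $|\widetilde\omega(t)-\omega(0)|\le Ct^{1-\gamma}$. Hence
\[
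\|\Omega_{\widetilde\omega(t)}e^{t\Delta}v_0\|_q\le\|\Omega_{\omega(0)}e^{t\Delta}v_0\|_q+Ct^{1-\gamma}t^{-\sigma/2}\le Ct^{-1}.
\]
The function $\Omega_{\widetilde\omega(t)}e^{t\Delta}v_0$ is continuous in $L^q$ for $t>0$, by the semigroup property.
Thus $T(\cdot,0)v_0\in\mathcal S_q(\T)$ by \eqref{linflow}, and (b) fails.
\hfill$\Box$

\end{document}
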